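\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcounter{para}[section]
\renewcommand\thepara{\thesection.\arabic{para}}
\newcommand\para{\par\medskip\refstepcounter{para}\noindent\textbf{\thepara.}\ }
\numberwithin{equation}{section}
\newtheorem*{Lemma}{Lemma}
\newtheorem*{Proposition}{Proposition}
\newtheorem*{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem*{Definition}{Definition}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\newtheorem*{Remark}{Remark}

\newcommand\NN{\mathbb N}
\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\RR{\mathbb R}
\newcommand\CC{\mathbb C}
\newcommand\kk{\Bbbk}
\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\OO{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\m{\mathfrak m}
\newcommand\ot{\otimes}
\newcommand\te{\tilde e}
\newcommand\tf{\tilde f}
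\newcommand\eps{\varepsilon}
\newcommand\lex{\mathsf{lex}}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\rk{rk}
\DeclareMathOperator\relint{relint}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Proj{Proj}

\title{Quantum toric degeneration of quantum Richardson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the quantized coordinate ring of any Richardson variety, or of its projection to a partial flag variety, has a filtration whose associated graded ring is a twisted algebra of a normal affine semigroup. This holds for every symmetrizable Kac--Moody algebra, every field and every nonzero value of the parameter, roots of unity included. These rings are therefore AS-Cohen-Macaulay maximal orders, and we show that they are AS-Gorenstein exactly when their classical counterparts are Gorenstein. The result extends a theorem of Rigal and Zadunaisky on quantum Schubert varieties at a generic parameter. At $q=1$ it shows that all Richardson and positroid varieties degenerate to irreducible normal toric varieties; earlier general constructions gave unions of toric varieties.
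\end{abstract}

\section{Introduction}

Let $\kk$ be a field and let $A$ be the homogeneous coordinate ring of a projective variety over $\kk$. A toric degeneration of $A$ is a filtration whose associated graded ring is the algebra of an affine semigroup. It places the variety in a flat family with a toric special fiber, and it turns many questions on $A$ into questions on the lattice points of a cone. The notion makes sense for noncommutative graded algebras once the semigroup algebra is allowed to be twisted by a $2$-cocycle. Rigal and Zadunaisky showed in \cite{RZ3} that regularity properties in the sense of Artin and Schelter then pass from the twisted semigroup algebra to $A$.

The main examples come from Lie theory. Caldero \cite{C} used string parametrizations of the dual canonical basis to degenerate Schubert varieties to toric varieties. The main theorem of \cite{RZ3} is the quantum counterpart of this: for a semisimple Lie algebra and a parameter $q$ which is not a root of unity, quantum Schubert varieties degenerate to quantum toric varieties, and so are AS-Cohen-Macaulay maximal orders.

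Schubert varieties belong to a larger family. The Richardson variety $X^u_w$ is the intersection of a Schubert variety $X_w$ with an opposite Schubert variety $X^u$. Its images in partial flag varieties are the projected Richardson varieties, which in grassmannians are known as positroid varieties. They are normal and Cohen-Macaulay \cite{KLS}, and they index the torus invariant prime ideals of generic quantum flag varieties \cite{Y}. Toric degenerations have been found for Richardson varieties in type $A$ grassmannians, also in the quantum case \cite{RZ1}, and for some families in type $A$ flag varieties \cite{BCM}. The general results are of a weaker kind. Morier-Genoud \cite{MG} proved that Caldero's degeneration takes a Richardson variety to a \emph{union} of toric varieties. Fujita described the components for opposite Schubert varieties \cite{F1} and extended her result to degenerations coming from cluster structures \cite{F2}. More recently Chang, Enugandla and Hlavinka \cite{CEH} degenerated positroid varieties to reduced unions of toric varieties.

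Our main result, Theorem \ref{main}, states that every quantum Richardson variety and every quantum projected Richardson variety degenerates to a quantum toric variety whose semigroup is normal. The Lie algebra may be any symmetrizable Kac--Moody algebra, the field $\kk$ and the parameter $q\in\kk^\times$ are arbitrary, and the semigroup depends on neither $\kk$ nor $q$. All these algebras are thus noetherian domains with property $\chi$, AS-Cohen-Macaulay, and maximal orders. We also prove that they are AS-Gorenstein if and only if the corresponding commutative ring is Gorenstein. We know of no earlier proof of the degeneration even for $\kk=\CC$ and $q=1$, a case which is spelled out in Corollary \ref{classical}.

The idea is the following. The basis of a quantum Richardson variety is indexed by a union of faces of a string polytope. The vertex attached to $u$ lies on only one of these faces. Multiplication by the extremal matrix coefficient attached to $u$ sends basis elements to basis elements, and if repeated often enough it moves each of them into that face, where Caldero's product formula applies. Translating back, we obtain a new parametrization of the whole basis, in which the union of faces has been unfolded into a single convex polytope. The unfolding is piecewise linear, and this is what makes the resulting semigroup finitely generated and normal.

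\medskip
The paper has four further sections.

Section \ref{s-reg} recalls what we need from \cite{RZ3}, adds a converse to the transfer of the AS-Gorenstein property, and gives a criterion for a semigroup to be affine and normal.

Section \ref{s-crystals} is about crystals and global bases. The results we quote there are Kashiwara's. The three lemmas are variations on known facts, and we prove them in the form and generality that we need.

In Section \ref{s-richardson} we define quantum Richardson varieties and find their bases. The compatibility of dual canonical bases with multiplication by extremal coefficients is not new: see Kimura \cite{Ki} for quantum unipotent subgroups. Vashaw and Yakimov \cite{VY} showed that the ideals analogous to ours in quantum Schubert cell algebras are spanned by dual canonical basis elements. The section ends with Caldero's product formula.

Section \ref{s-degeneration} contains the new parametrization, the main theorem and its consequences.

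\section{Degeneration and regularity}\label{s-reg}

We use property $\chi$, local cohomology $H^i_\m$, local cohomological dimension and the AS-Cohen-Macaulay and AS-Gorenstein properties as defined in \cite[2.3--2.6]{RZ3}.

\subsection*{Quantum toric degenerations}

\para\label{basis}
An affine semigroup will be a finitely generated submonoid $S$ of some $\NN^t$. It is \emph{normal} if $S=\ZZ S\cap\RR_+S$. By Gordan's lemma, the intersection of a subgroup of $\ZZ^t$ with a rational polyhedral cone in $\RR_+^t$ is a normal affine semigroup. We write $\relint S$ for the set of elements of $S$ in the relative interior of $\RR_+S$. A normal $S$ is called \emph{Gorenstein} if $\relint S=s+S$ for some $s\in S$.

Let $A$ be a connected $\NN^n$-graded algebra. A \emph{quantum toric degeneration} of $A$ with semigroup $S$ is an exhaustive algebra filtration $\kk=F_0A\subset F_1A\subset\cdots$ by finite dimensional graded subspaces such that $\gr A$ is a twisted semigroup algebra $\kk^\alpha[S]$ with homogeneous monomials. An \emph{$(S,<_\lex)$-basis} of $A$ is a basis $\{y_s\mid s\in S\}$ of homogeneous elements such that
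\[
y_sy_{s'}\in\kk^\times y_{s+s'}+\sum_{s''<_\lex s+s'}\kk\, y_{s''}\qquad\text{for all }s,s'\in S.
\]

\begin{Lemma}
An algebra with an $(S,<_\lex)$-basis is a noetherian domain and has a quantum toric degeneration with semigroup $S$.
\end{Lemma}
\begin{proof}
Call the largest index in the expansion of a nonzero element its leading index. Leading indices add under products, so $A$ is a domain. The leading indices of a left or right ideal form an ideal of $S$, which is finitely generated. Since $<_\lex$ is a well-order, elements realizing its generators generate the given ideal. Thus $A$ is noetherian. For noetherian algebras the existence of the degeneration is \cite[Proposition 3.13]{RZ3}.
\end{proof}

\para\label{regularity}
Most of the next statement is contained in \cite{RZ3}. We add the exact value of the local dimension and the necessity of the Gorenstein condition. The counting argument for the latter is modeled on Stanley's \cite{St}.

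\begin{Proposition}
Suppose $A$ has a quantum toric degeneration with normal semigroup $S$ of rank $r$. Then $A$ has property $\chi$ and local cohomological dimension $r$, it is AS-Cohen-Macaulay, and it is a maximal order in its division ring of fractions. It is AS-Gorenstein if and only if $S$ is Gorenstein.
\end{Proposition}
\begin{proof}
Put $\bar A=\gr A$. By \cite[Proposition 3.6]{RZ3}, $\bar A$ is a noetherian domain with all the stated properties. By \cite[Theorem 2.12]{RZ3}, $A$ has property $\chi$ and local cohomological dimension at most $r$, is AS-Cohen-Macaulay, and is AS-Gorenstein if $S$ is Gorenstein. It is a maximal order by \cite[Theorem 5.1.6]{MR}.

We now grade $A$ by total degree, as we may by \cite[2.7]{RZ3}. We give $\bar A$ the induced grading and write $|s|$ for the degree of the monomial indexed by $s$. The algebra $\bar A$ is a Zhang twist of $\kk[S]$, and local cohomology commutes with twists and with changes of grading \cite[\S 3.2, Lemma 1.2.8, Proposition 1.3.8]{RZ2}. The commutative computation \cite[Theorems 6.3.4 and 6.3.5]{BH} therefore gives $H^i_\m(\bar A)=0$ for $i\ne r$ and
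\[
\dim H^r_\m(\bar A)_{-j}=\#\{s\in\relint S\mid |s|=j\}.
\]
By \cite[Corollary 2.11]{RZ3}, $H^i_\m(A)=0$ for $i\neq r$.

Fix $j$. By \cite[Proposition 2.10]{RZ3} there is a spectral sequence from $\Ext^\bullet_{\bar A}(\bar A/\bar A_{\ge N},\bar A)_{-j}$ to $\Ext^\bullet_A(A/A_{\ge N},A)_{-j}$. For large $N$ these spaces agree with local cohomology in cohomological degrees $r-1,r,r+1$ \cite[Lemma 2.8]{RZ3}. So no differential enters or leaves degree $r$, and
\[
\dim H^r_\m(A)_{-j}=\#\{s\in\relint S\mid |s|=j\}.
\]
In particular $H^r_\m(A)\ne0$, so the local cohomological dimension is $r$.

Suppose $A$ is AS-Gorenstein. Then $\Ext^i_A(\kk,A)$ vanishes except for one value $i=e$, where it is one dimensional, say in degree $-\delta$. By induction on length, $\dim\Ext^e_A(M,A)_{-j-\delta}=\dim M_j$ for every finite dimensional graded module $M$. Taking $M=A/A_{\geq N}$ with $N$ large gives $\dim H^e_\m(A)_{-j-\delta}=\dim A_j$. Hence $e=r$ and, for all $j\in\ZZ$,
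\[
\#\{s\in\relint S\mid |s|=j+\delta\}=\#\{s\in S\mid |s|=j\}.
\]
Choose $s\in\relint S$ of degree $\delta$. The inclusion $s+S\subset\relint S$ is an equality by counting.
\end{proof}

\subsection*{Piecewise linear inequalities}

\para\label{pl}
We call a function on $\RR^t$ \emph{piecewise linear} if it is built from linear forms with integer coefficients by finitely many sums, differences and maxima. We use the same name for its restrictions to subsets. Such functions are positively homogeneous, and their class is closed under composition and minima.

\begin{Lemma}
Let $T$ be the set of points of $\NN^t\times\NN$ satisfying finitely many inequalities $g\ge0$ with $g$ piecewise linear. Suppose that $(s,N)\in T$ implies $(s,N+1)\in T$, and that the projection $S$ of $T$ to $\NN^t$ is a monoid. Then $S$ is the set of integer points of a rational polyhedral cone.
\end{Lemma}
\begin{proof}
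We can cover $\RR_+^{t+1}$ by finitely many rational polyhedral cones on each of which all the functions $g$ are linear. By Gordan's lemma $T$ is a finite union of finitely generated monoids. So is $S$, which is therefore finitely generated.

Let $s\in\ZZ^t\cap\RR_+S$. Then $js\in S$ for some integer $j>0$, so $(js,jN)\in T$ for large $N$. By homogeneity $(s,N)\in T$, and so $s\in S$.
\end{proof}

\section{Crystals and extremal vectors}\label{s-crystals}

\subsection*{Global bases}

\para
Let $\g$ be a symmetrizable Kac--Moody algebra with simple roots $\alpha_i$, simple coroots $h_i$ and fundamental weights $\varpi_i$, for $1\le i\le n$. Put $\Lambda^+=\sum_i\NN\varpi_i$, identified with $\NN^n$, and $\rho=\sum_i\varpi_i$. Let $W$ be the Weyl group, with simple reflections $s_i$, length function $\ell$ and Bruhat order $\le$. The stabilizer of $\lambda\in\Lambda^+$ is denoted $W_\lambda$, and $\lambda$ is \emph{regular} if $W_\lambda$ is trivial.

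Let $U$ be the quantized enveloping algebra of $\g$ over $\QQ(v)$, with generators $E_i,F_i,K_i^{\pm1}$ and positive and negative parts $U^\pm$. We use Kashiwara's coproduct, $\Delta(E_i)=E_i\ot K_i^{-1}+1\ot E_i$ and $\Delta(F_i)=F_i\ot1+K_i\ot F_i$. With $v_i=v^{(\alpha_i,\alpha_i)/2}$, the divided powers satisfy
\begin{equation}\label{coprod}
\Delta(F_i^{(r)})=\sum_{s+t=r}v_i^{-st}F_i^{(s)}K_i^t\ot F_i^{(t)}.
\end{equation}
Put $\A=\ZZ[v,v^{-1}]$ and let $U^-_\A$ be the $\A$-algebra generated by the $F_i^{(r)}$. For $\lambda\in\Lambda^+$ let $V(\lambda)$ be the simple module with highest weight vector $\eta_\lambda$.

\para\label{global}
Let $\B(\infty)$ and $\B(\lambda)$ be the crystals of $U^-$ and $V(\lambda)$, with highest elements $\beta_\infty$ and $b_\lambda$. They carry operators $\te_i,\tf_i$ and functions $\wt$, $\eps_i$ and $\varphi_i=\eps_i+\langle\wt,h_i\rangle$. For $b\in\B(\lambda)$ we write $\hat e_ib=\te_i^{\eps_i(b)}b$ and $\hat f_ib=\tf_i^{\varphi_i(b)}b$ for the two ends of its $i$-string. Elements of the (lower) global bases are written $G(b)$, with $G(0)=0$. We use the following facts, from \cite{K1}, \cite[\S 5]{K2} and \cite[\S\S 2, 3.1]{K3}.

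\begin{enumerate}[label=(G\arabic*)]
\item The $G(\beta)$ with $\beta\in\B(\infty)$ form an $\A$-basis of $U_\A^-$, and the $G(b)$ with $b\in\B(\lambda)$ form an $\A$-basis of $U^-_\A\eta_\lambda$. There is a map $\pi_\lambda:\B(\infty)\to\B(\lambda)\cup\{0\}$ commuting with the $\tf_i$ such that $G(\beta)\eta_\lambda=G(\pi_\lambda\beta)$. Each $b\in\B(\lambda)$ has exactly one preimage $\beta$, and $\eps_i(\beta)=\eps_i(b)$ and $\pi_\lambda(\te_i\beta)=\te_ib$.

\item For $b$ in $\B(\infty)$ or $\B(\lambda)$,
\[
F_i^{(r)}G(b)\in\begin{bmatrix}r+\eps_i(b)\\ r\end{bmatrix}_{v_i}G(\tf_i^rb)+\sum_{\eps_i(b')>r+\eps_i(b)}\A\,G(b').
\]
The space $F_i^rU^-$ is spanned by the $G(\beta)$ with $\eps_i(\beta)\ge r$.

\item The antiautomorphism of $U^-$ fixing the $F_i$ permutes the global basis. Conjugating $\eps_i$ and $\tf_i$ by it gives $\eps_i^*$ and $\tf_i^*$, for which (G2) holds with multiplication on the right.
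\end{enumerate}

\para\label{tensor}
Write $x_+=\max(x,0)$. In a tensor product of crystals, $\te_i$ acts on the first factor of $b\ot b'$ if $\varphi_i(b)\ge\eps_i(b')$ and on the second otherwise. Moreover
\begin{align}
\eps_i(b\ot b')&=\max\bigl(\eps_i(b),\ \eps_i(b')-\langle\wt b,h_i\rangle\bigr),\label{t-eps}\\
\tf_i^r(b\ot b')&=\tf_i^{r'}b\ot\tf_i^{r-r'}b',\qquad r'=\min\bigl(r,(\varphi_i(b)-\eps_i(b'))_+\bigr).\label{t-f}
\end{align}
We need two embeddings of crystals. Both preserve $\wt$ and $\eps_i$ and commute with all $\te_i$ and $\tf_i$.

\begin{enumerate}[label=(G\arabic*),start=4]
\item Let $\Phi:V(\lambda+\mu)\to V(\lambda)\ot V(\mu)$ be the $U$-linear map sending $\eta_{\lambda+\mu}$ to $\eta_\lambda\ot\eta_\mu$, and write
\[
\Phi(G(c))=\sum_{b,b'}m^c_{b,b'}\,G(b)\ot G(b').
\]
Then $m^c_{b,b'}\in\ZZ[v]$. There is an embedding $\iota:\B(\lambda+\mu)\to\B(\lambda)\ot\B(\mu)$ such that the constant term of $m^c_{b,b'}$ is $1$ if $\iota(c)=b\ot b'$ and $0$ otherwise \cite{K1}.

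\item Fix $j$. Let $\{[r]\mid r\in\ZZ\}$ be the elementary crystal, with $\wt[r]=-r\alpha_j$, $\eps_j[r]=r$, $\tf_j[r]=[r+1]$ and $\eps_i[r]=-\infty$ for $i\ne j$. Each element of $\B(\infty)$ is uniquely of the form $(\tf_j^*)^r\beta$ with $\eps_j^*(\beta)=0$, and the map $\Psi_j$ sending it to $\beta\ot[r]$ is an embedding \cite[Theorem 2.2.1]{K3}.
\end{enumerate}

\para\label{eps-pl}
The following lemma is implicit in the polyhedral realizations of \cite{NZ}.

\begin{Lemma}
For all indices $i,j_1,\dots,j_r$, the function $a\mapsto\eps_i(\tf_{j_1}^{a_1}\cdots\tf_{j_r}^{a_r}\beta_\infty)$ is piecewise linear on $\NN^r$.
\end{Lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Put $j=j_r$. By \eqref{t-f}, for $1\le k\le r$ we have
\[
\Psi_j(\tf_{j_k}^{a_k}\cdots\tf_{j_r}^{a_r}\beta_\infty)=\beta_k\ot[t_k],\qquad
\beta_k=\tf_{j_k}^{a'_k}\cdots\tf_{j_{r-1}}^{a'_{r-1}}\beta_\infty .
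\]
Here $\beta_r=\beta_\infty$, $t_r=a_r$ and $t_k=t_{k+1}+a_k-a'_k$, with $a_k'=a_k$ if $j_k\ne j$ and $a'_k=\min(a_k,(\varphi_j(\beta_{k+1})-t_{k+1})_+)$ if $j_k=j$. Each $\beta_k$ is given by a word with fewer than $r$ letters. By the inductive hypothesis and descending induction on $k$, all $a'_k$, $t_k$ and $\eps_i(\beta_k)$ are piecewise linear in $a$. Now apply \eqref{t-eps} to $\beta_1\ot[t_1]$.
\end{proof}

\subsection*{Demazure crystals}

\para\label{demazure}
For $w\in W$ let $b_{w\lambda}$ be the unique element of $\B(\lambda)$ of weight $w\lambda$, and put $\eta_{w\lambda}=G(b_{w\lambda})$. If $r=\langle w\lambda,h_i\rangle\ge0$, then $\eps_i(b_{w\lambda})=0$, $\eta_{s_iw\lambda}=F_i^{(r)}\eta_{w\lambda}$ and $F_i^{r+1}\eta_{w\lambda}=0$. Induction and \eqref{coprod} give
\begin{equation}\label{extremal-tensor}
\Phi(\eta_{w(\lambda+\mu)})=\eta_{w\lambda}\ot\eta_{w\mu}.
\end{equation}

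By \cite[Propositions 3.2.3, 4.1 and 4.2]{K3}, the spaces $U^+\eta_{w\lambda}$ and $U^-\eta_{u\lambda}$ are spanned by elements of the global basis. The sets $\B_w(\lambda)$ and $\B^u(\lambda)$ which index these elements have the following properties, where stability is understood up to adjoining $0$.

\begin{enumerate}[label=(D\arabic*)]
\item $\B_w(\lambda)$ is finite and stable under all $\te_i$, and $\B_e(\lambda)=\{b_\lambda\}$. If $s_iw<w$, then $b\in\B_w(\lambda)$ if and only if $\hat e_ib\in\B_{s_iw}(\lambda)$.

\item $\B^u(\lambda)$ is stable under all $\tf_i$, and $\B^e(\lambda)=\B(\lambda)$. If $s_iu>u$, then $b\in\B^u(\lambda)$ if and only if $\hat f_ib\in\B^{s_iu}(\lambda)$. In this case $\B^u(\lambda)$ is a union of $i$-strings and contains $\B^{s_iu}(\lambda)$.
\end{enumerate}
Note that $u\lambda-\wt b\in\sum_i\NN\alpha_i$ for all $b\in\B^u(\lambda)$.

\para\label{extremal}
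Part (a) of the next lemma is due to Kashiwara \cite[\S 4]{K3}. Part (b) is the analogue for opposite Demazure crystals of his string property.

\begin{Lemma}
Let $u\in W$ and $\lambda\in\Lambda^+$.
\begin{enumerate}[label=(\alph*)]
\item There is a map $\pi_{u\lambda}:\B(\infty)\to\B^u(\lambda)\cup\{0\}$ such that $G(\beta)\eta_{u\lambda}=G(\pi_{u\lambda}\beta)$. Each $b\in\B^u(\lambda)$ has exactly one preimage.
\item If $b\in\B^u(\lambda)$ and $\varphi_i(b)>0$, then $\hat e_ib\in\B^u(\lambda)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We prove (a) by induction on $\ell(u)$, together with the following claim, which implies (b): if $b=\pi_{u\lambda}\beta\neq0$ and $\varphi_i(b)>0$, then $\eps_i(\beta)=\eps_i(b)$ and $\te_ib=\pi_{u\lambda}(\te_i\beta)$. For $u=e$ both follow from (G1).

Let $u=s_ju'$ with $u'<u$, and put $r=\langle u'\lambda,h_j\rangle$. By (G3), modulo $U^-F_j^{r+1}$ the element $G(\beta)F_j^{(r)}$ equals $G((\tf_j^*)^r\beta)$ if $\eps_j^*(\beta)=0$, and vanishes otherwise. So we may define $\pi_{u\lambda}\beta=\pi_{u'\lambda}((\tf_j^*)^r\beta)$ in the first case and $\pi_{u\lambda}\beta=0$ in the second. This map is injective where it is nonzero, and the $G(\pi_{u\lambda}\beta)$ span $U^-\eta_{u\lambda}$. This proves (a).

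For the claim put $\beta'=(\tf_j^*)^r\beta$, so that $\Psi_j\beta'=\beta\ot[r]$. By induction $\eps_i(\beta')=\eps_i(b)$ and $\te_ib=\pi_{u'\lambda}(\te_i\beta')$. It is therefore enough to show that $\eps_i(\beta')=\eps_i(\beta)$ and that $\te_i$ acts on the first factor of $\beta\ot[r]$. This is automatic for $i\ne j$. For $i=j$ we have $\wt b=u\lambda+\wt\beta$, so
\[
r-\langle\wt\beta,h_j\rangle=-\langle\wt b,h_j\rangle=\eps_j(b)-\varphi_j(b)<\eps_j(\beta').
\]
By \eqref{t-eps} this forces $\eps_j(\beta')=\eps_j(\beta)$, and then the same inequality reads $\varphi_j(\beta)>r$.
\end{proof}

\para\label{standard}
Our last lemma on crystals is a form of the standardness condition of standard monomial theory; compare \cite{LL}.

\begin{Lemma}
Let $\lambda,\mu\in\Lambda^+$ and $u,w\in W$, with $u$ the shortest element of $uW_\lambda$. If $b\in\B_w(\lambda)\cap\B^u(\lambda)$ and $b'\in\B_u(\mu)$, then $b\ot b'\in\iota(\B_w(\lambda+\mu))$.
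\end{Lemma}
\begin{proof}
We use induction on $\ell(w)$. If $w=e$ then $b=b_\lambda\in\B^u(\lambda)$. This forces $u\lambda=\lambda$, so $u=e$ and $b'=b_\mu$.

Otherwise choose $i$ with $s_iw<w$. The tensor product rule gives
\[
\hat e_i(b\ot b')=\hat e_ib\ot\te_i^rb',\qquad r=(\eps_i(b')-\varphi_i(b))_+ .
\]
By (D1) we have $\hat e_ib\in\B_{s_iw}(\lambda)$, and it suffices to show that the displayed element lies in $\iota(\B_{s_iw}(\lambda+\mu))$. If $\hat e_ib\in\B^u(\lambda)$, this follows by induction, since $\te_i^rb'\in\B_u(\mu)$.

If $\hat e_ib\notin\B^u(\lambda)$, then $s_iu<u$ by (D2) and $\varphi_i(b)=0$ by Lemma \ref{extremal}(b). Hence $\hat e_ib\in\B^{s_iu}(\lambda)$ and $\te_i^rb'=\hat e_ib'\in\B_{s_iu}(\mu)$. Since $s_iu$ is again shortest in its coset, the inductive hypothesis applies to the pair $s_iu,s_iw$.
\end{proof}

\section{Quantum Richardson varieties}\label{s-richardson}

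From now on we fix $u\le w$ in $W$, a field $\kk$ and $q\in\kk^\times$.

\subsection*{Definition and bases}

\para\label{definition}
Let $\{b^*\mid b\in\B(\lambda)\}$ be the linear forms on $V(\lambda)$ dual to the global basis. Let $\OO_\A$ be the free $\A$-module on all the $b^*$, for all $\lambda\in\Lambda^+$, with the associative product $fg=(f\ot g)\circ\Phi$. Thus
\[
b^*b'^*=\sum_cm^c_{b,b'}c^*,
\]
where only the finitely many $c$ of weight $\wt b+\wt b'$ can contribute. Specializing $v$ to $q$ gives the $\Lambda^+$-graded algebra $\OO_q=\kk\ot_\A\OO_\A$, the quantum full flag variety.

By \eqref{extremal-tensor}, $\Phi$ maps $U^+\eta_{w(\lambda+\mu)}$ into $U^+\eta_{w\lambda}\ot U^+\eta_{w\mu}$, and similarly for $U^-$. Hence the span $J_w$ of the $b^*$ with $b\notin\B_w(\lambda)$ is a two-sided ideal, and so is the span $J^u$ of the $b^*$ with $b\notin\B^u(\lambda)$. This holds both in $\OO_\A$ and in $\OO_q$. As usual in multigraded geometry, the sum of these two ideals has to be saturated.

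\begin{Definition}
Put $J^u_w=\{f\in\OO_q\mid f\cdot(\OO_q)_\rho\subset J_w+J^u\}$. The \emph{quantum Richardson variety} attached to $u\le w$ is $\OO_q[X^u_w]=\OO_q/J^u_w$. For a normal affine semigroup $\Gamma\subset\Lambda^+$, we denote by $\OO_q[X^u_w]_\Gamma$ the sum of its components with degree in $\Gamma$.
\end{Definition}

We will see in \ref{bases} that $J^u_w$ is a two-sided ideal, equal to $J_w+J^u$ in regular degrees, and that $J^e_w=J_w$. The choice $\Gamma=\sum_{i\notin I}\NN\varpi_i$ gives the \emph{quantum projected Richardson variety} in the partial flag variety of type $I$, and $\Gamma=\NN\lambda$ gives its singly graded versions. The geometric meaning of these algebras at $q=1$ is checked in \ref{classical}.

When $\g$ is finite dimensional, $u=e$ and $q$ is not a root of unity, the first choice of $\Gamma$ gives the quantum Schubert varieties of \cite[4.4, 4.12]{RZ3}. That paper uses a different coproduct. This replaces $q$ by $q^{-1}$ and each algebra by its opposite, which affects none of our statements.

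\para\label{tau}
For $\mu\in\Lambda^+$ put $p_\mu=b_{u\mu}^*$.

\begin{Lemma}
There are injective maps $\tau_\mu:\B^u(\lambda)\to\B^u(\lambda+\mu)$, with $\tau_\mu\tau_{\mu'}=\tau_{\mu+\mu'}$ and $\wt\tau_\mu b=\wt b+u\mu$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item For $b\in\B^u(\lambda)$ we have $b^*p_\mu\equiv(\tau_\mu b)^*$ and $p_\mu b^*\equiv v^z(\tau_\mu b)^*$ modulo $J^u$ in $\OO_\A$, for some $z\in\ZZ$.
\item For $c\in\B^u(\lambda+\mu)$ and $b\in\B(\lambda)$, we have $\iota(c)=b\ot b_{u\mu}$ if and only if $b\in\B^u(\lambda)$ and $c=\tau_\mu b$.
\item If $\tau_\mu b\in\B_w(\lambda+\mu)$, then $b\in\B_w(\lambda)$. The converse holds if $u$ is the shortest element of $uW_\lambda$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $y\in U^-$ have weight $-\gamma$, and let $f\in\OO_\A$ have degree $\lambda$. The form $p_\mu$ vanishes on all weights other than $u\mu$. So \eqref{extremal-tensor} and the formula for $\Delta(F_i)$ give
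\[
(fp_\mu)(y\,\eta_{u(\lambda+\mu)})=f(y\,\eta_{u\lambda}),\qquad
(p_\mu f)(y\,\eta_{u(\lambda+\mu)})=v^{(\gamma,u\mu)}f(y\,\eta_{u\lambda}).
\]
Let $b=\pi_{u\lambda}\beta\ne0$, and take $f=b^*$ and $y=G(\beta')$. By Lemma \ref{extremal}(a), $f(y\,\eta_{u\lambda})$ is $1$ if $\beta'=\beta$ and $0$ otherwise. In particular $\pi_{u(\lambda+\mu)}\beta\ne0$, and we define $\tau_\mu b$ to be this element. The general properties of $\tau_\mu$ and item (a) follow.

For $c\in\B^u(\lambda+\mu)$, item (a) and the fact that $J^u$ is an ideal show that $m^c_{b,b_{u\mu}}$ is $1$ if $b\in\B^u(\lambda)$ and $c=\tau_\mu b$, and is $0$ otherwise. Now (G4) gives (b).

Since $(\tau_\mu b)^*$ occurs in $b^*p_\mu$ and $J_w$ is an ideal, the first part of (c) holds. The converse follows from (b) and Lemma \ref{standard} with $b'=b_{u\mu}$.
\end{proof}

\para\label{bases}
Define the finite set
\[
\B^u_w(\lambda)=\{b\in\B^u(\lambda)\mid\tau_\rho b\in\B_w(\lambda+\rho)\}.
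\]

\begin{Proposition}
The following hold for all $\lambda,\mu\in\Lambda^+$.
\begin{enumerate}[label=(\alph*)]
\item $\B^u_w(\lambda)\subset\B_w(\lambda)\cap\B^u(\lambda)$, with equality if $u$ is the shortest element of $uW_\lambda$. In particular equality holds if $\lambda$ is regular or $u=e$.
\item An element $b\in\B^u(\lambda)$ lies in $\B^u_w(\lambda)$ if and only if $\tau_\mu b\in\B^u_w(\lambda+\mu)$.
\item $J^u_w$ is a two-sided ideal, spanned by the $b^*$ with $b\notin\B^u_w(\lambda)$. The remaining $b^*$ therefore give a basis of $\OO_q[X^u_w]$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Item (a) is Lemma \ref{tau}(c). Since $\lambda+\rho$ is regular, the same lemma shows that $\tau_\rho b$ lies in $\B_w(\lambda+\rho)$ if and only if $\tau_\mu\tau_\rho b=\tau_\rho\tau_\mu b$ lies in $\B_w(\lambda+\mu+\rho)$. This is (b).

Let $J'$ be the span described in (c). By Lemma \ref{tau}(a) and the injectivity of $\tau_\rho$,
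\[
J'=\{f\in\OO_q\mid fp_\rho\in J_w+J^u\}.
\]
This is a left ideal containing $J^u_w$. It is also a right ideal, because $p_\rho$ commutes with each $b^*$ modulo $J^u$ up to a power of $q$. By (a), $J'$ agrees with $J_w+J^u$ in regular degrees. Hence $J'\cdot(\OO_q)_\rho\subset J_w+J^u$, that is, $J'\subset J^u_w$.
\end{proof}

\subsection*{String parametrizations}

\para\label{strings}
Fix a reduced decomposition $w=s_{i_1}\cdots s_{i_l}$. For $b\in\B(\lambda)$ put
\[
b_{(0)}=b,\qquad a_k(b)=\eps_{i_k}(b_{(k-1)}),\qquad b_{(k)}=\hat e_{i_k}b_{(k-1)}\qquad(1\le k\le l).
\]
The vector $a(b)\in\NN^l$ is the \emph{string} of $b$ \cite{Lit}. By (D1), $b\in\B_w(\lambda)$ if and only if $b_{(l)}=b_\lambda$. In that case $b=\tf_{i_1}^{a_1}\cdots\tf_{i_l}^{a_l}b_\lambda$ with $a=a(b)$, so $b$ is determined by $\lambda$ and $a(b)$. Moreover $\varphi_{i_k}(b_{(k-1)})=L_k(\lambda,a(b))$, where $L_k$ is the linear form
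\[
L_k(\lambda,a)=\Bigl\langle\lambda-\sum_{j>k}a_j\alpha_{i_j},h_{i_k}\Bigr\rangle-a_k .
\]
By (G1) and descending induction on $k$, a vector $a\in\ZZ^l$ is the string of an element of $\B_w(\lambda)$ if and only if
\begin{equation}\label{string-conditions}
a_k\ge0,\qquad L_k(\lambda,a)\ge0,\qquad
\eps_{i_k}(\tf_{i_{k+1}}^{a_{k+1}}\cdots\tf_{i_l}^{a_l}\beta_\infty)=0\qquad(1\le k\le l).
\end{equation}

\para\label{caldero}
The following product formula is Caldero's \cite{C}; see also \cite[Proposition 4.11]{RZ3}. We include a proof because we need it over $\A$ and for Kac--Moody algebras.

\begin{Proposition}
Let $b\in\B_w(\lambda)$ and $b'\in\B_w(\lambda')$. There exists $c_0\in\B_w(\lambda+\lambda')$ with $a(c_0)=a(b)+a(b')$ such that, in $\OO_\A$,
\[
b^*b'^*\in v^{\ZZ}c_0^*+\sum_{a(c)<_\lex a(c_0)}\A\,c^* .
\]
\end{Proposition}
\begin{proof}
Let $\partial_i^{(r)}$ be the transpose of $F_i^{(r)}$. By (G2), $\partial_i^{(r)}c^*$ is zero for $r>\eps_i(c)$ and equals $(\hat e_ic)^*$ for $r=\eps_i(c)$. Put $r_k=a_k(b)+a_k(b')$, $f_0=b^*b'^*$ and $f_k=\partial_{i_k}^{(r_k)}f_{k-1}$. Formula \eqref{coprod} is a Leibniz rule for the $\partial_i^{(r)}$ whose coefficients are powers of $v$. By induction it gives
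\[
f_k\in v^\ZZ\,b_{(k)}^*\,b_{(k)}'^*,\qquad\text{and}\qquad\partial_{i_k}^{(r)}f_{k-1}=0\ \text{ for }r>r_k .
\]

Write $f_0=\sum_{c\in C}m_cc^*$ with all $m_c\ne0$. Let $C_k$ be the set of $c\in C$ with $a_j(c)=r_j$ for all $j\le k$. We claim that $f_k=\sum_{c\in C_k}m_cc_{(k)}^*$ and that $a_k(c)\le r_k$ for $c\in C_{k-1}$. Assume the formula for $f_{k-1}$, and let $r$ be the largest value of $a_k$ on $C_{k-1}$. Then $\partial_{i_k}^{(r)}f_{k-1}$ is the sum of the $m_cc_{(k)}^*$ over the $c\in C_{k-1}$ with $a_k(c)=r$. These $c_{(k)}$ are distinct, so the sum is nonzero. Hence $r\le r_k$, and the formula for $f_k$ follows.

Finally $f_l\in v^\ZZ b_\lambda^*b_{\lambda'}^*=v^\ZZ b^*_{\lambda+\lambda'}$. So $C_l$ has a single element $c_0$, with $m_{c_0}\in v^\ZZ$ and $(c_0)_{(l)}=b_{\lambda+\lambda'}$.
\end{proof}

\section{Quantum toric degeneration of quantum Richardson varieties}\label{s-degeneration}

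\subsection*{A distinguished face}

\para\label{tight}
Define $u_0=u$, and let $u_k$ be the shorter of $u_{k-1}$ and $s_{i_k}u_{k-1}$. Put $D=\{k\mid u_k\ne u_{k-1}\}$. The lifting property of the Bruhat order gives $u_k\le s_{i_{k+1}}\cdots s_{i_l}$. Hence $u_l=e$, and the complement of $D$ in $\{1,\dots,l\}$ has $d=\ell(w)-\ell(u)$ elements. The set $D$ marks the leftmost reduced subword for $u$, a mirror image of the positive subexpression of Marsh and Rietsch \cite{MRi}.

\begin{Definition}
An element $b\in\B_w(\lambda)$ is \emph{tight} if $\varphi_{i_k}(b_{(k-1)})=0$ for all $k\in D$, or equivalently if $L_k(\lambda,a(b))=0$ for all $k\in D$.
\end{Definition}

The tight elements form one of the faces that appear in \cite{MG,F1}. Since the condition is linear in $(\lambda,a(b))$, the element $c_0$ of Proposition \ref{caldero} is tight whenever $b$ and $b'$ are.

\begin{Lemma}
The following hold for all $\lambda,\mu\in\Lambda^+$.
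\begin{enumerate}[label=(\alph*)]
\item The element $b_{u\mu}$ is tight, and $a_k(b_{u\mu})=0$ for $k\notin D$.
\item If $b\in\B_w(\lambda)$ is tight, then $b\in\B^u_w(\lambda)$. Moreover $\tau_\mu b$ is tight and $a(\tau_\mu b)=a(b)+a(b_{u\mu})$.
\end{enumerate}
\end{Lemma}
\begin{proof}
If $k\in D$ then $\langle u_{k-1}\mu,h_{i_k}\rangle\le0$, so $b_{u_{k-1}\mu}$ is the lower end of its $i_k$-string. If $k\notin D$ it is the upper end. Thus $(b_{u\mu})_{(k)}=b_{u_k\mu}$ for all $k$, and (a) follows.

Let $b$ be tight. We show by descending induction that $b_{(k)}\in\B^{u_k}(\lambda)$, which is clear for $k=l$. If $k\notin D$, then $u_{k-1}=u_k$ and $\B^{u_k}(\lambda)$ is stable under $\tf_{i_k}$. If $k\in D$, then $b_{(k-1)}=\hat f_{i_k}b_{(k)}$, which lies in $\B^{u_{k-1}}(\lambda)$ by (D2). So every tight element lies in $\B^u(\lambda)$.

Now apply Proposition \ref{caldero} to $b^*p_\mu$. The element $c_0$ is tight, so it lies in $\B^u(\lambda+\mu)$. By Lemma \ref{tau}(a) it must equal $\tau_\mu b$. This gives the last assertion, and the case $\mu=\rho$ gives $b\in\B^u_w(\lambda)$.
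\end{proof}

\para\label{eventually}
The next statement is the key step.

\begin{Proposition}
If $b\in\B^u_w(\lambda)$, then $\tau_{N\rho}b$ is tight for all large $N$.
\end{Proposition}
\begin{proof}
Put $\lambda_N=\lambda+N\rho$ and $c=\tau_{N\rho}b$. Then $c\in\B_w(\lambda_N)$ by Proposition \ref{bases}. Set $\gamma_k=u_k\lambda_N-\wt c_{(k)}$. We show by induction on $k$ that, for large $N$,
\begin{itemize}
\item $c_{(k)}\in\B^{u_k}(\lambda_N)$;
\item $\gamma_k$ belongs to a finite set which does not depend on $N$;
\item $\varphi_{i_k}(c_{(k-1)})=0$ if $k\in D$.
\end{itemize}
For $k=0$ this holds because $\gamma_0=u\lambda-\wt b$.

Assume it for $k-1$ and write $i=i_k$. Whenever $c_{(k)}$ lies in $\B^{u_{k-1}}(\lambda_N)$, we have
\[
\gamma_{k-1}-a_k(c)\alpha_i=u_{k-1}\lambda_N-\wt c_{(k)}\in\textstyle\sum_j\NN\alpha_j ,
\]
and then $a_k(c)$ is bounded by a constant independent of $N$.

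If $k\notin D$, then $\B^{u_k}(\lambda_N)=\B^{u_{k-1}}(\lambda_N)$ is a union of $i$-strings by (D2), so it contains $c_{(k)}$. The bound applies, and $\gamma_k=\gamma_{k-1}-a_k(c)\alpha_i$ stays in a finite set.

If $k\in D$, then $u_{k-1}^{-1}h_i$ is a negative coroot, so $\langle u_{k-1}\lambda_N,h_i\rangle\le-N$. Therefore
\[
a_k(c)\ge-\langle\wt c_{(k-1)},h_i\rangle\ge N+\langle\gamma_{k-1},h_i\rangle .
\]
For large $N$ this exceeds the bound, so $c_{(k)}\notin\B^{u_{k-1}}(\lambda_N)$. Lemma \ref{extremal}(b) now forces $\varphi_i(c_{(k-1)})=0$. It follows that $\wt c_{(k)}=s_i\wt c_{(k-1)}$, so $\gamma_k=s_i\gamma_{k-1}$. Finally $c_{(k)}\in\B^{u_k}(\lambda_N)$ by (D2).
\end{proof}

\subsection*{The semigroup}

\para\label{semigroup}
Given $b\in\B^u_w(\lambda)$, choose $N$ such that $\tau_{N\rho}b$ is tight and put
\[
x(b)=\bigl(a_k(\tau_{N\rho}b)\bigr)_{k\notin D}\in\NN^d .
\]
By Lemma \ref{tight} this does not depend on $N$, and $x(\tau_\mu b)=x(b)$ for all $\mu$. Define
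\[
S=\{(\lambda,x(b))\mid\lambda\in\Lambda^+,\ b\in\B^u_w(\lambda)\}\subset\NN^n\times\NN^d .
\]
This set does not depend on $\kk$ or $q$.

The equations $L_k(\lambda,a)=0$ for $k\in D$ can be solved for the $a_k$ with $k\in D$, from right to left. So there is a linear map $R:\ZZ^n\times\ZZ^d\to\ZZ^l$ such that $R(\lambda,x)$ is their unique solution whose coordinates outside $D$ are $x$. A tight $c\in\B_w(\lambda)$ has string $R(\lambda,x(c))$. Since $\tau_{N\rho}$ is injective, the map $b\mapsto(\lambda,x(b))$ is injective too. Thus $S$ indexes the basis of Proposition \ref{bases}.

\begin{Proposition}
Let $b\in\B^u_w(\lambda)$ and $b'\in\B^u_w(\lambda')$. There exists $b''\in\B^u_w(\lambda+\lambda')$ with $x(b'')=x(b)+x(b')$ such that, in $\OO_q[X^u_w]$,
\[
b^*b'^*\in q^\ZZ\,b''^*+\sum_{x(c)<_\lex x(b'')}\kk\,c^* .
\]
In particular $S$ is a monoid.
\end{Proposition}
\begin{proof}
Write $b^*b'^*=\sum m_cc^*$, with $c$ running over $\B^u_w(\lambda+\lambda')$. Choose $N$ so that $\tau=\tau_{N\rho}$ sends $b$, $b'$ and all these $c$ to tight elements, and put $p=p_{N\rho}$. By Lemma \ref{tau}(a) and Proposition \ref{bases}, in $\OO_q[X^u_w]$ we have
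\[
\sum_cm_c(\tau^2c)^*=b^*b'^*p^2\in q^\ZZ(\tau b)^*(\tau b')^*,
\]
and the $(\tau^2c)^*$ are distinct basis elements.

Expand the right hand side by Proposition \ref{caldero}. Its leading element $c_0$ is tight, so $c_0^*$ is one of the basis elements of $\OO_q[X^u_w]$. Comparing coefficients, we find that $c_0=\tau^2b''$ for some $b''$ with $m_{b''}\in q^\ZZ$, and that $a(\tau^2c)<_\lex a(c_0)$ for every other $c$ with $m_c\ne0$. From $a(c_0)=a(\tau b)+a(\tau b')$ we get $x(b'')=x(b)+x(b')$.

It remains to compare $x(c)$ with $x(b'')$. For a tight element $y$ and $k\in D$ we have
\[
a_k(y)=-\langle\wt y_{(k-1)},h_{i_k}\rangle=-\Bigl\langle\wt y+\sum_{j<k}a_j(y)\alpha_{i_j},h_{i_k}\Bigr\rangle .
\]
The tight elements $\tau^2c$ and $c_0$ have the same weight, so the first position where their strings differ lies outside $D$. Hence $x(c)<_\lex x(b'')$.
\end{proof}

\begin{Example}
The unfolding is already visible when $\g=\mathfrak{sl}_3$, $w=s_1s_2s_1$ and $u=s_1$, although $X^u_w$ is itself toric in this case. Here $D=\{1\}$. Write $\lambda=\lambda_1\varpi_1+\lambda_2\varpi_2$. By \cite[Theorem 1]{F1}, the strings of $\B^u_w(\lambda)=\B^u(\lambda)$ fill two faces of the string polytope. They are the parallelogram $L_1=0$, which consists of the tight elements, and the triangle $a_3=\lambda_1$.

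Write $x(b)=(x_2,x_3)$. For tight $b$ we have $u\lambda-\wt b=(x_2-x_3)\alpha_1+x_2\alpha_2$. Both sides are unchanged by $\tau_\mu$, so this holds for all $b$. It gives $x=(a_2,a_3)$ on the parallelogram and $x=(a_2,a_2-a_1)$ on the triangle. The two images fit together into the trapezoid
\[
0\le x_3\le x_2\le\min(\lambda_1+\lambda_2,\ \lambda_2+x_3).
\]
\end{Example}

\para\label{normal}
We now show that this convexity is general. For a normal affine semigroup $\Gamma\subset\Lambda^+$ put $S_\Gamma=S\cap(\Gamma\times\NN^d)$.

\begin{Proposition}
The monoid $S$ is the set of integer points of a rational polyhedral cone, and $S_\Gamma$ is a normal affine semigroup. If $\Gamma$ contains a regular weight, then $\rk S_\Gamma=\rk\Gamma+d$.
\end{Proposition}
\begin{proof}
Let $T$ be the set of triples $(\lambda,x,N)$ for which some $b\in\B^u_w(\lambda)$ has $x(b)=x$ and $\tau_{N\rho}b$ tight. It projects onto $S$ by Proposition \ref{eventually}, and it is stable under $N\mapsto N+1$ by Lemma \ref{tight}. In order to apply Lemma \ref{pl} we describe it by inequalities.

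Given $(\lambda,x,N)$, put $\mu=N\rho$ and $a=R(\lambda+\mu,x)$. We claim that $(\lambda,x,N)\in T$ if and only if
\begin{enumerate}[label=(\roman*)]
\item $a$ is the string of an element $c\in\B_w(\lambda+\mu)$, and
\item the second factor of $\iota(c)$ has weight $u\mu$.
\end{enumerate}
If the triple is in $T$, take $c=\tau_\mu b$ and use Lemma \ref{tau}(b). Conversely, suppose (i) and (ii) hold. Then $c$ is tight by the definition of $R$, so $c\in\B^u_w(\lambda+\mu)$. Also $\iota(c)=b\ot b_{u\mu}$ for some $b$, since $b_{u\mu}$ is the only element of its weight. By Lemma \ref{tau}(b) we have $c=\tau_\mu b$, and $b\in\B^u_w(\lambda)$ by Proposition \ref{bases}(b). This proves the claim.

By \eqref{string-conditions} and Lemma \ref{eps-pl}, condition (i) is a finite system of piecewise linear inequalities. Assume it holds. Then \eqref{t-f} gives
\[
\iota(c)=\tf_{i_1}^{a'_1}\cdots\tf_{i_l}^{a'_l}b_\lambda\ot\tf_{i_1}^{a''_1}\cdots\tf_{i_l}^{a''_l}b_\mu ,
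\]
where $a''_k=a_k-a'_k$ and
\[
a'_k=\min\Bigl(a_k,\ \bigl(\varphi_{i_k}(\tf_{i_{k+1}}^{a'_{k+1}}\cdots\tf_{i_l}^{a'_l}b_\lambda)-\eps_{i_k}(\tf_{i_{k+1}}^{a''_{k+1}}\cdots\tf_{i_l}^{a''_l}b_\mu)\bigr)_+\Bigr).
\]
All the crystal elements in this formula are nonzero. By (G1) their $\eps_{i_k}$ can be computed in $\B(\infty)$, and $\varphi_{i_k}$ differs from $\eps_{i_k}$ by a linear function of the weight. Lemma \ref{eps-pl} and descending induction on $k$ show that $a'_k$ and $a''_k$ are piecewise linear in $(\lambda,x,N)$. Condition (ii) reads $\sum_ka''_k\alpha_{i_k}=N(\rho-u\rho)$, so it is also a finite system of piecewise linear inequalities.

Lemma \ref{pl} now gives the assertion on $S$. Since $\Gamma=\ZZ\Gamma\cap\RR_+\Gamma$, the set $S_\Gamma$ is the intersection of $\ZZ\Gamma\times\ZZ^d$ with a rational polyhedral cone. It is therefore a normal affine semigroup.

To compute its rank, put $y_k=s_{i_1}\cdots s_{i_k}u_k$. We check by induction that $\ell(y_k)=k+\ell(u_k)$. If $k\in D$ then $y_k=y_{k-1}$ and there is nothing to prove. If $k\notin D$ then $y_k=s_\gamma y_{k-1}$, where $\gamma=s_{i_1}\cdots s_{i_{k-1}}\alpha_{i_k}$ is a positive root. The root $y_{k-1}^{-1}\gamma=u_k^{-1}\alpha_{i_k}$ is positive, so $\ell(y_k)>\ell(y_{k-1})$, as required.

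Let $\lambda\in\Gamma$ be regular, let $k\notin D$, and put $b=b_{y_k\lambda}$. By the length formula, $\varphi_{i_j}(b_{(j-1)})=0$ and $a_j(b)>0$ for $j\le k$, and $b_{(k)}=b_{u_k\lambda}$. From there on the string of $b$ agrees with that of $b_{u\lambda}$. So $b$ is tight, and the last nonzero coordinate of $x(b)$ is the one indexed by $k$. These $d$ vectors are linearly independent. Since $S_\Gamma$ also contains $\Gamma\times\{0\}$ by Lemma \ref{tight}(a), its rank is $\rk\Gamma+d$.
\end{proof}

\subsection*{Degeneration and its consequences}

\para\label{main}
We can now prove the main result.

\begin{Theorem}
Let $\g$ be a symmetrizable Kac--Moody algebra, let $u\le w$ be elements of its Weyl group, and let $\Gamma\subset\Lambda^+$ be a normal affine semigroup. Fix a reduced decomposition of $w$, and let $S_\Gamma$ be the normal affine semigroup of \ref{normal}. For every field $\kk$ and every $q\in\kk^\times$, the algebra $A=\OO_q[X^u_w]_\Gamma$ has the following properties.
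\begin{enumerate}[label=(\alph*)]
\item $A$ has a quantum toric degeneration with semigroup $S_\Gamma$.
\item $A$ is a noetherian domain with property $\chi$. It is AS-Cohen-Macaulay and a maximal order in its division ring of fractions. Its local cohomological dimension is $\rk S_\Gamma$, which equals $\rk\Gamma+\ell(w)-\ell(u)$ if $\Gamma$ contains a regular weight.
\item $A$ is AS-Gorenstein if and only if $S_\Gamma$ is Gorenstein. This happens if and only if the commutative ring obtained for $\kk=\CC$ and $q=1$ is Gorenstein.
\end{enumerate}
\end{Theorem}
\begin{proof}
The algebra $A$ is connected and $\NN^n$-graded. By Propositions \ref{bases}, \ref{semigroup} and \ref{normal}, the $b^*$ with $b\in\B^u_w(\lambda)$ and $\lambda\in\Gamma$ form an $(S_\Gamma,<_\lex)$-basis of $A$. Lemma \ref{basis} and Proposition \ref{regularity} give (a), (b) and the first part of (c). The second part of (c) is the first part applied to $\kk=\CC$ and $q=1$, since $S_\Gamma$ does not depend on these data.
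\end{proof}

\para\label{classical}
For the rest of the paper $\g$ is finite dimensional. Let $\kk$ be algebraically closed, let $\mathbf G$ be the simply connected group over $\kk$ of the same type as $\g$, and let $\mathbf B$ be a Borel subgroup. Write $X^u_w=X_w\cap X^u\subset\mathbf G/\mathbf B$.

\begin{Corollary}
Let $\mathbf P\supset\mathbf B$ be a parabolic subgroup, and let $Y$ be the image of $X^u_w$ in $\mathbf G/\mathbf P$. Let $\lambda$ be the weight of an ample line bundle on $\mathbf G/\mathbf P$. There is a flat projective family over the affine line whose fibers over nonzero points are isomorphic to $Y$, and whose fiber over $0$ is the irreducible normal toric variety $\Proj\kk[S_{\NN\lambda}]$.
\end{Corollary}
\begin{proof}
At $q=1$ the space $\kk\ot_\A U^-_\A\eta_\mu$ is the Weyl module of highest weight $\mu$. So $\OO_1=\bigoplus_\mu H^0(\mathbf G/\mathbf B,\mathcal L_\mu)$, and $J_w$ and $J^u$ consist of the sections vanishing on $X_w$ and on $X^u$.

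The ideal $J^u_w$ is prime by the theorem, and it equals $J_w+J^u$ in regular degrees. By the Nullstellensatz, in regular degrees it consists of all the sections vanishing on $X^u_w$. Since $\mathcal L_\rho$ has no base points, the definition of $J^u_w$ shows that the same is true in every degree. Hence $\OO_1[X^u_w]_{\NN\lambda}$ is the homogeneous coordinate ring of $Y$.

The associated graded ring given by the theorem is a commutative twist of $\kk[S_{\NN\lambda}]$. It is isomorphic to $\kk[S_{\NN\lambda}]$, because inverting its monomials gives a Laurent polynomial ring. The required family is the $\Proj$ of the Rees ring of the filtration.
\end{proof}

\para
Item (c) of the theorem allows us to transport commutative computations to all values of $q$. We do so for flag and Schubert varieties.

\begin{Corollary}
Let $\kk$ be any field and let $q\in\kk^\times$.
\begin{enumerate}[label=(\alph*)]
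\item For every $I\subset\{1,\dots,n\}$, the quantum flag variety $\bigoplus_{\lambda\in\Gamma}(\OO_q)_\lambda$ with $\Gamma=\sum_{i\notin I}\NN\varpi_i$ is AS-Gorenstein.
\item Let $0\ne\lambda\in\Lambda^+$, let $W^\lambda$ be the set of shortest representatives of $W/W_\lambda$, and let $w\in W^\lambda$. The quantum Schubert variety $\OO_q[X^e_w]_{\NN\lambda}$ is AS-Gorenstein if and only if there is an integer $j$ such that
\[
1+\langle\rho,\gamma^\vee\rangle=j\langle\lambda,\gamma^\vee\rangle
\]
for all positive roots $\gamma$ with $ws_\gamma\in W^\lambda$ and $\ell(ws_\gamma)=\ell(w)-1$.
\end{enumerate}
\end{Corollary}
\begin{proof}
By the theorem we may take $\kk=\CC$ and $q=1$. The ring in (a) is the Cox ring of a flag variety, so it is factorial. Being Cohen-Macaulay, it is Gorenstein \cite[Corollary 3.3.19]{BH}.

The ring in (b) is the homogeneous coordinate ring of the Schubert variety $Y\subset\mathbf G/\mathbf P$, where $\mathbf P$ has Weyl group $W_\lambda$. It is normal and Cohen-Macaulay, so it is Gorenstein if and only if the canonical class $K_Y$ is an integer multiple of the class of $\mathcal L_\lambda$ \cite[\S 5]{GW}.

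The class group of $Y$ is free on the Schubert divisors $Y_\gamma$, which are indexed by the roots in the statement. By Chevalley's formula $\mathcal L_\lambda$ has class $\sum\langle\lambda,\gamma^\vee\rangle Y_\gamma$. The canonical sheaf of $X_w$ is $\OO(-\partial X_w)\ot\mathcal L_\rho^{-1}$ \cite[Theorem 3.4.2]{BK}. Pushing its class forward along the birational map $X_w\to Y$ gives $-K_Y=\sum(1+\langle\rho,\gamma^\vee\rangle)Y_\gamma$. The criterion follows.
\end{proof}

\begin{Remark}
The proof of Proposition \ref{normal} gives a finite procedure for computing the cone of $S$, but we have no closed formula for its facets. Accordingly, for $u\ne e$ the theorem reduces the AS-Gorenstein property to the commutative case without turning it into a condition on roots. For positroid varieties inside hook Schubert varieties the commutative question is answered in \cite{CEH}, and by item (c) of the theorem that answer holds for every $\kk$ and $q$.
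\end{Remark}

\end{document}
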